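\documentclass[a4paper,10pt,notitlepage,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}
\title{\textbf{\Large A short proof of the sharp eigenvalue bounds
for biharmonic operators with complex potentials in low dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, the same in dimensions one, two and three, of the
Ibrogimov--Krej\v{c}i\v{r}{\'\i}k--Laptev bound for eigenvalues of the
bi-Laplacian with an integrable complex potential. It also yields the sharp
constant $\frac1{64}$ that they conjectured in dimension two.
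\end{abstract}

\section{Introduction}

Eigenvalues of self-adjoint operators can be located by variational
arguments. These are no longer available when the potential is complex, and
optimal constants are then known in few cases. The model result is due to
Abramov, Aslanyan and Davies~\cite{AAD}: the discrete eigenvalues of a
Schr\"odinger operator on the line with an integrable potential~$V$ satisfy
$|\lambda|\leq\frac14\|V\|_1^2$. This note is concerned with the
corresponding bound for
\begin{equation}\label{operator}
  H_V:=\Delta^2\dot{+}V
  \qquad\mbox{in}\qquad L^2(\Real^d),\qquad d\in\{1,2,3\}.
\end{equation}

Schr\"odinger operators in higher dimensions were treated by
Frank~\cite{Frank} and by Frank and Simon~\cite{FS}. For polyharmonic
operators, Enblom~\cite{Enblom} obtained bounds whose constants depend on the
argument of the eigenvalue. Ibrogimov, Krej\v{c}i\v{r}{\'\i}k and
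Laptev~\cite[Thm.~1]{IKL} then proved that all eigenvalues
of~\eqref{operator}, including those embedded in $[0,\infty)$, lie in a disk
of radius $C_d\|V\|_1^{4/(4-d)}$. They found the optimal~$C_1$ and~$C_3$.
In the plane they proved that some finite~$C_2$ works, and they conjectured
that one can take $C_2=\frac1{64}$, the value suggested by the weak-coupling
asymptotics in~\cite{NW}.

We prove their theorem and their conjecture by a single argument. Like them,
we wish to admit delta potentials, so we allow~$V$ to be a finite complex
Borel measure. We write $\|V\|_1$ for its total variation, which is the
$L^1$-norm when~$V$ is a function.

\begin{Theorem}\label{Thm}
Let $d\in\{1,2,3\}$ and let $V\in L^1(\Real^d)$ or, more generally, let~$V$
be a finite complex Borel measure on~$\Real^d$. Then
\begin{equation}\label{bound}
  \sigma_\mathrm{p}(H_V)\subset
  \left\{\lambda\in\Com:\ |\lambda|\leq C_d\,\|V\|_1^{4/(4-d)}\right\},
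\end{equation}
where
\[
  C_1=\frac14,\qquad C_2=\frac1{64},\qquad C_3=\frac14\,\frac1{(4\pi)^4}.
\]
\end{Theorem}

All three constants are optimal, even for $V\in C_0^\infty(\Real^d)$. We are
not aware of an earlier proof of~\eqref{bound} with the optimal~$C_2$.

As in~\cite{AAD,IKL}, there are two steps: a reduction to a pointwise bound
for the Green's function~$G_z$ of $\Delta^2-z$, and the proof of that bound.
In~\cite{IKL} both steps require separate work in each dimension. For the
first step this can be avoided by known means, namely by the abstract
Birman--Schwinger principle of Hansmann and
Krej\v{c}i\v{r}{\'\i}k~\cite{HK} or by an argument of Frank and
Simon~\cite[Prop.~3.1]{FS}. We follow the latter. The substance of the
theorem lies in the second step. There~\cite{IKL} uses one two-variable
inequality for $d=1$ and another for $d=3$, each proved by studying the
derivative of an auxiliary function, and the asymptotics of Macdonald's
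function at zero and at infinity for $d=2$.

Our contribution is to replace these three arguments by one, which gives
\begin{equation}\label{key}
  \|G_z\|_\infty=|G_z(0)|=c_d\,|z|^{d/4-1},
  \qquad z\in\Com\setminus[0,\infty),
\end{equation}
where
\begin{equation}\label{cd}
  c_d:=\frac1{(2\pi)^d}\int_{\Real^d}\frac{d\xi}{|\xi|^4+1}
  =\frac{|\mathbb{S}^{d-1}|}{(2\pi)^d}\,\frac{\pi}{4\sin(\pi d/4)}.
\end{equation}
In the Fourier integral for~$G_{-1}(x)$ we integrate only in the direction
of~$x$. This represents~$G_{-1}$ as a superposition of damped oscillations in
the variable~$|x|$. Each of them is positive at the origin, and a three-line
computation shows that it is bounded by that value in the whole complex
sector of half-angle~$\pi/4$. Scaling then gives~\eqref{key}. The dimension
affects only the weights of the superposition, and no special functions
appear.

We do not discuss the further results of~\cite{IKL} on Rollnik and Hardy-type
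potentials in~$\Real^3$. For dimensions $d\geq5$, see~\cite{CFK}.

Section~\ref{Sec.def} defines the operator and Section~\ref{Sec.BS} contains
the reduction to the Green's function. The identity~\eqref{key} and
Theorem~\ref{Thm} are proved in Section~\ref{Sec.proofs}, and the optimality
of the constants in Section~\ref{Sec.opt}.

\section{Definition of the operators}\label{Sec.def}

We use the Fourier transform $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For
$\psi\in H^2(\Real^d)$ and $\kappa>0$, the Cauchy--Schwarz inequality with
the weight $|\xi|^4+\kappa^4$ gives
\begin{equation}\label{Sobolev}
  \|\psi\|_\infty^2\leq\Big(\frac{\|\hat\psi\|_1}{(2\pi)^d}\Big)^2
  \leq c_d\,\kappa^{d-4}\big(\|\Delta\psi\|_2^2+\kappa^4\|\psi\|_2^2\big).
\end{equation}
Thus $\hat\psi$ is integrable and $\psi$ is bounded and continuous.
Taking~$\kappa$ large, we also see that the second term of the form
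\[
  h_V[\psi]:=\int_{\Real^d}|\Delta\psi|^2\,dx+\int_{\Real^d}|\psi|^2\,dV,
  \qquad \Dom(h_V):=H^2(\Real^d),
\]
has relative bound zero with respect to the first. (If~$V$ is a function,
$dV$ means $V(x)\,dx$.) Hence~$h_V$ is closed and sectorial, and~$H_V$ is by
definition the associated m-sectorial operator
\cite[Thms.~VI.1.33 and~VI.2.1]{Kato}. Since Schwartz functions are dense
in~$H^2(\Real^d)$, we have $H_V\psi=\lambda\psi$ if and only if
$\psi\in H^2(\Real^d)$ and
\begin{equation}\label{ev}
  (\Delta^2-\lambda)\psi=-V\psi
\end{equation}
as tempered distributions. Here $V\psi$ is the finite measure $\psi\,dV$.

\section{The Birman--Schwinger principle}\label{Sec.BS}

For $z\in\Com\setminus[0,\infty)$, the Green's function of $\Delta^2-z$ is
\begin{equation}\label{Green}
  G_z(x):=\frac1{(2\pi)^d}\int_{\Real^d}
  \frac{e^{ix\cdot\xi}}{|\xi|^4-z}\,d\xi.
\end{equation}
As $d\leq3$, the integral converges absolutely, locally uniformly in~$z$. So
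$G_z(x)$ is bounded, continuous and radial in~$x$, and holomorphic in~$z$.

We use the Birman--Schwinger principle in the supremum norm. The proof below
is the argument of~\cite[Prop.~3.1]{FS} applied to the bi-Laplacian; the
weak-$*$ compactness used there is not needed, because~$\hat\psi$ is
integrable.

\begin{Lemma}\label{Lem.BS}
Let $\lambda\in\sigma_\mathrm{p}(H_V)$. Then
\[
  \liminf_{\eps\to0^+}\|G_{\lambda\pm i\eps}\|_\infty\,\|V\|_1\geq1,
\]
with the upper sign if $\Im\lambda\geq0$ and the lower sign otherwise.
\end{Lemma}

\begin{proof}
Let~$\psi$ be an eigenfunction and put $z:=\lambda\pm i\eps\notin\Real$.
By~\eqref{ev}, $\widehat{V\psi}=-(|\xi|^4-\lambda)\hat\psi$ almost
everywhere. Hence, by Fubini's theorem, for every $x\in\Real^d$,
\[
  -\int_{\Real^d}G_z(x-y)\,\psi(y)\,dV(y)
  =\frac1{(2\pi)^d}\int_{\Real^d}
  \frac{|\xi|^4-\lambda}{|\xi|^4-z}\,\hat\psi(\xi)\,e^{ix\cdot\xi}\,d\xi.
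\]
The quotient in the last integral has modulus at most one, by the choice of
sign, and it tends to one almost everywhere as $\eps\to0^+$. By dominated
convergence the right-hand side tends to~$\psi(x)$. Therefore
\[
  |\psi(x)|\leq\liminf_{\eps\to0^+}\|G_z\|_\infty\,\|V\|_1\,\|\psi\|_\infty.
\]
Take the supremum over~$x$ and divide by~$\|\psi\|_\infty$.
\end{proof}

\section{Proofs}\label{Sec.proofs}

We need one elementary inequality in the sector
\[
  S:=\{\zeta\in\Com:\ |\Im\zeta|<\Re\zeta\}.
\]
Its case $m=1$ is equivalent to~\cite[Lem.~2]{IKL}, which is used there for
$d=1$. The free parameter~$m$ is what lets us treat all dimensions together.

\begin{Lemma}\label{Lem.ineq}
If $m\geq1$ and $\zeta\in\overline{S}$, then
$|\cos\zeta+m\sin\zeta|\leq e^{m\Re\zeta}$.
\end{Lemma}

\begin{proof}
Write $\zeta=p+iq$ with $|q|\leq p$, so that
\[
  \cos\zeta+m\sin\zeta=(\cos p+m\sin p)\cosh q+i\,(m\cos p-\sin p)\sinh q.
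\]
Since $|\sin t|\leq\sinh t$ and $m\sinh t\leq\sinh(mt)$ for $t\geq0$, we get
\begin{align*}
  |\cos\zeta+m\sin\zeta|^2
  &=1+m\sin(2p)+(m^2-1)\sin^2p+(m^2+1)\sinh^2q\\
  &\leq1+m\sinh(2p)+2m^2\sinh^2p\\
  &\leq1+\sinh(2mp)+2\sinh^2(mp)=e^{2mp}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the identity~\eqref{key}}

Write $\xi=(t,\eta)\in\Real\times\Real^{d-1}$; if $d=1$, put $\eta=0$ and omit
the integration over~$\eta$ below. For fixed~$\eta$, let $a=\alpha+i\beta$ be
the principal square root of $|\eta|^2+i$. Then $0<\arg a\leq\pi/4$, that is,
$0<\beta\leq\alpha$. For $r\geq0$ we have
\[
  \frac1{|\xi|^4+1}=-\Im\,\frac1{t^2+a^2}
  \qquad\mbox{and}\qquad
  \int_\Real\frac{\cos(rt)}{t^2+a^2}\,dt=\frac{\pi}{a}\,e^{-ar},
\]
and consequently
\begin{equation}\label{slice}
  \int_\Real\frac{e^{irt}}{|\xi|^4+1}\,dt
  =\frac{\pi\beta}{|a|^2}\,e^{-\alpha r}
  \Big(\cos(\beta r)+\frac\alpha\beta\,\sin(\beta r)\Big)=:g_\eta(r).
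\end{equation}
The explicit expression defines~$g_\eta$ as an entire function.
Lemma~\ref{Lem.ineq} with $m=\alpha/\beta$ and $\zeta=\beta s$ says exactly
that
\[
  |g_\eta(s)|\leq g_\eta(0),\qquad s\in\overline{S}.
\]
By~\eqref{slice} and~\eqref{cd}, the majorant $g_\eta(0)$ is integrable
in~$\eta$, with integral $(2\pi)^dc_d$. Hence
\[
  F(s):=\frac1{(2\pi)^d}\int_{\Real^{d-1}}g_\eta(s)\,d\eta,
  \qquad s\in\overline{S},
\]
is holomorphic in~$S$ and satisfies $|F(s)|\leq F(0)=c_d$.

Fix $x\in\Real^d$. Choosing the $t$-axis along~$x$ in~\eqref{Green}, we find
$G_{-1}(x)=F(|x|)$. For $\kappa>0$, the substitution $\xi\mapsto\kappa\xi$
then gives
\begin{equation}\label{scaling}
  G_{-\kappa^4}(x)=\kappa^{d-4}\,F(\kappa|x|).
\end{equation}
The map $\kappa\mapsto-\kappa^4$ takes~$S$ onto $\Com\setminus[0,\infty)$.
Both sides of~\eqref{scaling} are thus holomorphic in $\kappa\in S$, and by
the identity theorem they agree throughout~$S$. With $z=-\kappa^4$ we obtain
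$|G_z(x)|\leq c_d\,|z|^{d/4-1}$, with equality at $x=0$.\qed

\begin{Remark}
Two of the devices used here are classical. Integrating out one Fourier
variable leads to the Sommerfeld--Weyl representation in the case of the
Helmholtz equation, and continuation in the dilation parameter is the idea of
complex scaling~\cite{AC}. The splitting of the symbol into two second-order
terms is also used in~\cite{IKL}.
\end{Remark}

\subsection{Proof of Theorem~\ref{Thm}}

There is nothing to prove for $\lambda=0$. If $\lambda\neq0$ is an eigenvalue,
embedded or not, Lemma~\ref{Lem.BS} and~\eqref{key} give
$1\leq c_d\,|\lambda|^{d/4-1}\|V\|_1$. This is~\eqref{bound} with
$C_d=c_d^{4/(4-d)}$. By~\eqref{cd},
\[
  c_1=\frac1{2\sqrt2},\qquad c_2=\frac18,\qquad c_3=\frac1{4\sqrt2\,\pi},
\]
so that $C_1=c_1^{4/3}=\frac14$, $C_2=c_2^2=\frac1{64}$ and
$C_3=c_3^4=\frac14(4\pi)^{-4}$.\qed

\section{Optimality of the constants}\label{Sec.opt}

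For $d=1,3$, optimality was shown in~\cite[Sec.~5]{IKL} by solving the
eigenvalue problem for delta potentials. With~\eqref{key} at hand, the same
example works in all three dimensions without further computation. Fix any
$\lambda\in\Com\setminus[0,\infty)$.

\subsection{Delta potentials}

By~\eqref{Green}, $G_\lambda\in H^2(\Real^d)$ and
$(\Delta^2-\lambda)G_\lambda=\delta$. So $\psi=G_\lambda$ solves~\eqref{ev}
with $V:=-\delta/G_\lambda(0)$, and $\lambda\in\sigma_\mathrm{p}(H_V)$. Since
$\|V\|_1=1/|G_\lambda(0)|$, the identity~\eqref{key} gives
$|\lambda|=C_d\|V\|_1^{4/(4-d)}$.

\subsection{Smooth potentials}

In the manner of von Neumann and Wigner~\cite{vNW}, we choose the
eigenfunction first and read off the potential. Let
$\delta_\eps\in C_0^\infty(\Real^d)$ be non-negative, with integral one and
support in the ball $\{|x|\leq\eps\}$. The Schwartz function
$\psi_\eps:=G_\lambda*\delta_\eps$ solves
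$(\Delta^2-\lambda)\psi_\eps=\delta_\eps$, and by the continuity
of~$G_\lambda$,
\[
  \sup_{|x|\leq\eps}|\psi_\eps(x)-G_\lambda(0)|\to0
  \qquad\mbox{as}\qquad\eps\to0^+.
\]
For small~$\eps$, therefore, $\psi_\eps$ does not vanish on this ball, and
$V_\eps:=-\delta_\eps/\psi_\eps$, extended by zero, belongs to
$C_0^\infty(\Real^d)$. By~\eqref{ev}, $\lambda$ is an eigenvalue
of~$H_{V_\eps}$, while $\|V_\eps\|_1\to1/|G_\lambda(0)|$. Hence
$C_d\|V_\eps\|_1^{4/(4-d)}\to|\lambda|$, and no constant smaller than~$C_d$ is
admissible in~\eqref{bound}.

\end{document}
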